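\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Rep}{{\mathcal R}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\PP}{{\mathfrak P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{thm}

\begin{document}

\title{Dualizing complexes on rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a local ring of invariants of a finite group acting on a regular domain need not have a dualizing complex. Over a field with enough roots of unity, this happens exactly for the non-abelian groups.
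\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's local duality on a noetherian ring requires a dualizing complex (\cite{Ha}). By a theorem of Kawasaki (\cite{Ka}), a local ring has one if and only if it is a quotient of a Gorenstein local ring. Dualizing complexes ascend along finite ring extensions. They do not always descend, because Nagata's local domain which is not universally catenary has a finite regular normalization (\cite[Appendix, Example 2]{Na}). That obstruction disappears for rings of invariants. Let $G$ be a finite group acting on a regular domain $A$ in which $|G|$ is invertible, and assume that $R=A^G$ is local. Then $R$ is normal and Cohen--Macaulay (\cite{HE}), and it is a direct summand of the finite $R$-algebra $A$. This paper answers the following question:
\vskip 6pt
\centerline{\emph{Does $R$ have a dualizing complex?}}
\vskip 6pt

The answer is yes in the usual settings. This is clear if $R$ is essentially of finite type over a field. It also holds if $R$ is $F$-finite (\cite[Remark 13.6]{Ga}), or excellent and henselian (\cite{Hi}). For a linear action, the canonical module is a module of semi-invariants for the determinant; this is the mechanism behind Watanabe's theorem (\cite{Wa}). In the other direction, Cohen--Macaulay local rings without a dualizing complex were constructed in \cite{FR}, \cite{Og}, \cite{We} and \cite{Ni}. Those examples rely on bad formal fibres or on a factorial ring with a non-Gorenstein completion, and their constructions do not provide a finite regular cover. We have not found the case of rings of invariants settled in the literature.

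There is a second and stronger property which must be kept apart from the first: being a quotient of a \emph{regular} ring. Heitmann and Jorgensen (\cite{HJ}) showed, by a transfinite construction inside a complete ring, that a local complete intersection may lack it. We shall see that it can also fail for Gorenstein rings of invariants, even countable and excellent ones.

In section \ref{cot-section} both properties are related to the representation of an inertia group $H$ on the cotangent space $\p/\p^2$ at a maximal ideal of $A$. The ring $R$ has a dualizing complex if and only if $\det(\p/\p^2)$ is the fibre of a $G$-equivariant line bundle (Proposition \ref{criterion}). If $R$ is a quotient of a regular ring, then $\p/\p^2$ itself is the fibre of a virtual $G$-equivariant vector bundle (Proposition \ref{embedding}). On a smooth variety, differential forms supply these bundles.

Sections \ref{variety-section} and \ref{module-section} construct regular rings which do not have such bundles. We first build a smooth affine $G$-variety on which the fibres of equivariant bundles of finite rank satisfy strong congruences (Proposition \ref{rigidity}). We then write down an equivariant projective module of infinite rank which ignores these congruences (Proposition \ref{big}). A localization of its symmetric algebra is noetherian and regular. It keeps the congruences, while its cotangent representation can be prescribed up to a representation of $G$ (Theorem \ref{realization}).

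Section \ref{main-section} draws the consequences, which are collected in the following theorem (Theorems \ref{abelian}, \ref{no-dualizing} and \ref{no-embedding}).

\medskip
\noindent{\bf Theorem}. {\em Let $G$ be a finite group and $k$ a field containing a primitive $|G|$-th root of unity. Consider regular domains $A$ containing $k$, with a faithful $k$-linear action of $G$, such that $A^G$ is local.\medskip

{\rm\bf (A)} If $G$ is abelian, then $A^G$ always has a dualizing complex.\medskip

{\rm\bf (B)} If $G$ is not abelian, there is an $A$ such that $A^G$ has no dualizing complex. In particular, $A^G$ is not a quotient of a Gorenstein ring.\medskip

{\rm\bf (C)} If $G$ is not abelian, there is an $A$ such that $A^G$ is Gorenstein but is not a quotient of a regular ring.\medskip

In {\rm (B)} and {\rm (C)}, every local ring of $A$ is essentially of finite type over a field, and $A^G$ is an excellent normal Cohen--Macaulay domain, countable if $k$ is countable.}
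\medskip

Section \ref{prelim-section} fixes the notation and states the standard results that we use.

\section{Preliminaries and notations}\label{prelim-section}

Throughout the paper, $G$ is a finite group and $k$ is a field containing a primitive $|G|$-th root of unity. In particular, $|G|$ is invertible in $k$. Actions on $k$-algebras are $k$-linear, representations are finite dimensional, and regular rings are noetherian.

If $G$ acts on a ring $B$, an \emph{equivariant} $B$-module is a $B$-module with an additive action of $G$ such that $g(bm)=g(b)g(m)$. For a representation $V$ of $G$, the module $B\otimes_kV$ carries the diagonal action. The modules $B^s$, with $G$ acting on each coordinate, will be called \emph{trivial}. By averaging, an equivariant surjection which splits as a map of modules also splits equivariantly.

\subsection{Local actions}

\begin{defn} A \emph{local action} of $G$ is a regular domain $A$ containing $k$, with a faithful action of $G$, such that $R:=A^G$ is local. Let $H$ be an abelian subgroup of $G$ and $\p$ a maximal ideal of $A$. We say that $(A,\p)$ is \emph{of type $H$} if $H$ is the stabilizer of $\p$ and acts trivially on $A/\p$.
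\end{defn}

\begin{lem}\label{basic} Let $A$ be a local action of $G$.
\begin{enumerate}
\item $R$ is a noetherian normal Cohen--Macaulay domain, $A$ is a finite maximal Cohen--Macaulay $R$-module, and $G$ is transitive on the maximal ideals of $A$.
\item Let $D$ be the stabilizer of a maximal ideal $\p$. For any finitely generated equivariant module $M$, one has $M^G\otimes_R\widehat R=(\widehat{M_\p})^D$. In particular $\widehat R=(\widehat{A_\p})^D$. If $(A,\p)$ is of type $H$, the residue field of $R$ is $A/\p$.
\item If the local rings of $A$ are essentially of finite type over fields, then $R$ is excellent.
\end{enumerate}
\end{lem}

\begin{proof} (1) The ring $R$ is normal, and it is noetherian because it is a direct summand of $A$. Since $A$ is the integral closure of $R$ in a finite Galois extension of its fraction field, it is finite over $R$, and $G$ is transitive on its maximal ideals. These ideals have then the same height, so a system of parameters of $R$ is a regular sequence on $A$, hence on the summand $R$.

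(2) Invariants commute with flat base change, and $M\otimes_R\widehat R$ is the product of the completions of $M$ at the maximal ideals of $A$. The last assertion holds because taking invariants is exact.

(3) A semilocal noetherian ring with geometrically regular formal fibres is quasi-excellent, and quasi-excellence descends along finite injective maps (\cite[Theorem 3.1]{Gr}). Finally, Cohen--Macaulay rings are universally catenary.
\end{proof}

\subsection{Canonical modules}\label{canonical} A Cohen--Macaulay local ring $R$ has a dualizing complex if and only if it has a canonical module $\omega_R$. We shall use the following facts (\cite[\S 3.3]{BH}).
\begin{enumerate}
\item A complete Cohen--Macaulay local ring has a canonical module. A finite $R$-module is canonical if and only if its completion is canonical for $\widehat R$.
\item $R$ is Gorenstein if and only if $R$ is a canonical module for itself.
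\item Let $A$ be a finite $R$-algebra which is a maximal Cohen--Macaulay $R$-module. Then $\Ext^i_R(A,\omega_R)=0$ for $i>0$, and $\Hom_R(A,\omega_R)$ localizes to a canonical module at every maximal ideal of $A$.
\end{enumerate}

\subsection{Fibres of equivariant bundles}\label{fibres} For a subgroup $H$ of $G$, let $\Rep(H)$ be its representation ring over $k$. Assume that $H$ is abelian. A representation of $H$ over any extension field of $k$ is a sum of characters $H\to k^*$, so it has a class in $\Rep(H)$. The determinant extends to a homomorphism
\[ \det\colon(\Rep(H),+)\longrightarrow\Hom(H,k^*).\]
If $C$ is a cyclic subgroup and $\chi$ is a faithful character of $C$, we denote by $I_C=(1-\chi)$ the augmentation ideal of $\Rep(C)$. As a group, $I_C^2$ is generated by the elements $\chi^j-2\chi^{j+1}+\chi^{j+2}$. Hence \emph{$\det$ is trivial on $I_C^2$}.

Let $H$ act on a $k$-scheme $X$ and let $M$ be an equivariant vector bundle (always of finite rank). If $\xi$ is a point of the fixed subscheme $X^H$, the fibre $M(\xi)$ is a representation of $H$ over the residue field of $\xi$. Its class $[M(\xi)]\in\Rep(H)$ is additive in $M$. It is locally constant in $\xi\in X^H$, because $M_{\vert X^H}$ is the direct sum of its eigenbundles.

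Finally, let $\Gamma$ be any subgroup of $G$ and $X$ a smooth quasi-affine $\Gamma$-variety. Denote by $K^\Gamma_0(X)$ the Grothendieck group of equivariant vector bundles. We need three results of Thomason (\cite[Theorems 5.7, 2.7 and 4.1]{Th}):
\begin{enumerate}
\item[(K1)] $K_0^\Gamma(X)$ is also the Grothendieck group of equivariant coherent sheaves.
\item[(K2)] If $Y\subset X$ is a stable closed subscheme, then $K_0^\Gamma(X)\to K_0^\Gamma(X-Y)$ is surjective, and its kernel is generated by the equivariant coherent sheaves on $Y$.
\item[(K3)] If $X'\to X$ is an equivariant torsor under an equivariant vector bundle, then $K_0^\Gamma(X)\to K_0^\Gamma(X')$ is an isomorphism.
\end{enumerate}

\section{The cotangent representation}\label{cot-section}

In this section $(A,\p)$ is a local action of type $H$, $R=A^G$, $\kappa=A/\p$ and $d=\dim R$.

\begin{prop}\label{criterion} The following conditions are equivalent:
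\begin{enumerate}
\item $R$ has a dualizing complex.
\item There is an invertible equivariant $A$-module $L$ such that $L(\p)\simeq\det(\p/\p^2)$ as representations of $H$.
\end{enumerate}
For any $L$ as in {\rm (2)}, $L^G$ is a canonical module of $R$. In particular, $R$ is Gorenstein if $\det(\p/\p^2)$ is trivial.
\end{prop}

\begin{proof} (1) $\Rightarrow$ (2). Put $L=\Hom_R(A,\omega_R)$, with $G$ acting through $A$. By \ref{canonical}, $L$ is invertible. Let $J^\bullet$ be an injective resolution of $\omega_R$. Then $J'^\bullet=\Hom_R(A,J^\bullet)_\p$ is an $H$-equivariant resolution of $L_\p$ by injective $A_\p$-modules, and $H$ acts trivially on
\[ \Hom_{A_\p}(\kappa,J'^\bullet)=\Hom_R(\kappa,J^\bullet).\]
Choose a regular system of parameters of $A_\p$ formed by eigenvectors of $H$, and let $K_\bullet$ be its Koszul complex. We have equivariant quasi-isomorphisms
\[ \Hom_{A_\p}(K_\bullet,L_\p)\longrightarrow\Hom_{A_\p}(K_\bullet,J'^\bullet)\longleftarrow\Hom_{A_\p}(\kappa,J'^\bullet).\]
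The cohomology of the first complex in degree $d$ is $\Hom_\kappa(\det(\p/\p^2),L(\p))$. Hence $H$ acts trivially on this line, which is (2).

(2) $\Rightarrow$ (1). The ring $\widehat{A_\p}$ is a local action of $H$, whose ring of invariants $\widehat R$ has a canonical module. By the first part of the proof,
\[ L'=\Hom_{\widehat R}(\widehat{A_\p},\omega_{\widehat R})\]
has the same fibre as $\widehat{L_\p}$. Both modules are free of rank one, and they have generators which are eigenvectors with the same character. So they are equivariantly isomorphic. By Lemma \ref{basic},
\[ L^G\otimes_R\widehat R\simeq(L')^H=\omega_{\widehat R},\]
where the last equality holds because the coinvariants of $H$ on $\widehat{A_\p}$ are $\widehat R$. Thus $L^G$ is a canonical module. For the final assertion take $L=A$.
\end{proof}

\begin{prop}\label{embedding} Assume that $R$ is a quotient of a regular ring. Then there are a finitely generated projective equivariant $A$-module $N$ and a representation $V$ of $G$ such that
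\[ [\p/\p^2]=[V_{\vert H}]-[N(\p)]\quad\text{in }\Rep(H).\]
\end{prop}

\begin{proof} After localizing, $R$ is a quotient of a regular local ring $(T,\n)$, which need not contain a field. Its residue field is $\kappa$. Let $Y$ be a finite $G$-stable set of generators of the $R$-algebra $A$. Let $G$ act on $T'=T[X_y:y\in Y]$ by fixing $T$ and permuting the variables. Then $X_y\mapsto y$ defines an equivariant surjection $T'\to A$. Let $\bb$ be its kernel and $\q$ the preimage of $\p$.

Since $T'$ and $A$ are regular, $\bb$ is locally generated by part of a regular system of parameters. Hence $N=\bb/\bb^2$ is projective over $A$, and we have an exact sequence of representations of $H$
\[ 0\to N(\p)\to\q/\q^2\to\p/\p^2\to0.\]
The image $\overline\q$ of $\q$ in $\kappa[X_y:y\in Y]$ is the ideal of a rational point, and
\[ 0\to\n/\n^2\to\q/\q^2\to\overline\q/\overline\q^2\to0\]
is exact. The group $H$ acts trivially on $\n/\n^2$. The space $\overline\q/\overline\q^2$ has the basis $X_y-\overline y$, where $\overline y\in\kappa$ is the class of $y$. Since $H$ acts trivially on $\kappa$, it permutes this basis as it permutes $Y$. So we may take for $V$ the sum of the permutation representation $k^Y$ and of $\dim T$ copies of the trivial representation.
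\end{proof}

\section{A variety with few equivariant bundles}\label{variety-section}

In this section and the next one we assume $G\neq1$. We fix an abelian subgroup $H$, a representation $W$ of $H$ and an integer $c\geq1$. We denote
\[ V=\Ind_H^GW=\bigoplus_{gH\in G/H}gW.\]
Let $E=kG$ be the regular representation, viewed as an affine space on which $G$ acts by left multiplication. Let $U=E^c$, and let $U^\circ\subset U$ be the open subset where $G$ acts freely. It is not empty and it does not contain the origin.

\begin{lem}\label{functions} There are non-zero invariants $f_1,\dots,f_m\in k[U]^G$, with $m+c$ even, such that:
\begin{enumerate}
\item Their common zero set is $U-U^\circ$.
\item Multiplication by $f_j$ on $k[U]\otimes_kV$ factors equivariantly through a trivial module.
\end{enumerate}
\end{lem}

\begin{proof} The map $U\to U/G$ is finite and its fibres are the orbits. So the stable closed set $U-U^\circ$ is the zero set of finitely many non-zero invariants. Let $f$ be one of them. Then $G$ acts freely on $\Spec k[U]_f$. By Galois descent, $k[U]_f\otimes_kV$ is generated by finitely many invariant elements. Being a free module, it is then an equivariant direct summand of a trivial module. Clearing denominators, we obtain (2) for a power of $f$. To adjust the parity of $m$, repeat one of the functions.
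\end{proof}

\begin{defn} Let $Z\subset E\times U\times E^m$ be the closed subscheme of the points $(t,u,w_1,\dots,w_m)$ such that
\begin{equation}\label{equations} t_g^2-t_g=\sum_{j=1}^mf_j(u)\,w_{j,g}\qquad\text{for every }g\in G.\end{equation}
It is stable under $G$. For a subset $S\subseteq G$, let $1_S\in E$ be its characteristic vector and put $z_S=(1_S,0,0)\in Z$. The point $z_\emptyset$ is fixed by $G$, and the stabilizer of $z_H$ is $H$.
\end{defn}

These equations are an equivariant variant of the even dimensional quadrics which serve as models of motivic spheres in \cite{ADF}.

\begin{lem}\label{smooth} $Z$ is a smooth integral affine variety. Its cotangent space at $z_H$ is isomorphic to $(kG)^{c+m}$ as a representation of $H$.
\end{lem}

\begin{proof} Where $f_j\neq0$, the equations can be solved for $w_j$. This part of $Z$ is therefore isomorphic to $E\times U_{f_j}\times E^{m-1}$. Any two of these open sets meet, so the preimage $Z^\circ$ of $U^\circ$ is smooth and irreducible.

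At a point of $Z-Z^\circ$ every $t_g$ is $0$ or $1$, so $2t_g-1=\pm1$. Hence the projection $Z\to U\times E^m$ is \'etale there. It follows that $Z$ is smooth and, since \'etale maps are open, that $Z^\circ$ is dense. The projection is equivariant and maps $z_H$ to the origin. This gives the last assertion, because $kG$ is self-dual.
\end{proof}

\begin{prop}\label{rigidity} Let $M$ be a $G$-equivariant vector bundle on $Z$. For every cyclic subgroup $C\subseteq H$ one has
\[ [M(z_H)]\equiv[M(z_\emptyset)]\pmod{I_C^c}\quad\text{in }\Rep(C).\]
\end{prop}

\begin{proof} Let $\chi$ be a faithful character of $C$ and $\varepsilon=\sum_{h\in C}\chi(h)h\in kG$. Then $h\varepsilon=\chi(h)^{-1}\varepsilon$ for $h\in C$. If $g\varepsilon=\varepsilon$, comparing supports gives $g\in C$, and then $g=1$. Thus $U'=(k\varepsilon)^c$ is a $C$-stable linear subspace of $U$ with $U'-0\subseteq U^\circ$. For $S=\emptyset$ and $S=H$ we have $C$-equivariant maps
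\[ s_S\colon U'\longrightarrow Z,\qquad u\mapsto(1_S,u,0).\]

By (K3), taking the fibre at the origin identifies $K_0^C(U')$ with $\Rep(C)$. The class of $s_S^*M$ corresponds to $[M(z_S)]$. By the Koszul resolution, the structure sheaf of the origin corresponds to $(1-\chi)^c$. Hence, by (K2),
\[ K_0^C(U'-0)=\Rep(C)/I_C^c.\]
It remains to see that $s_H^*M$ and $s_\emptyset^*M$ have the same class on $U'-0$.

Let $Z'\subset Z$ be the preimage of $U'-0$, and factor the projection as
\[ Z'\longrightarrow E\times(U'-0)\longrightarrow U'-0.\]
The second map is an equivariant vector bundle. By \eqref{equations}, the first one is an equivariant torsor under the kernel of the bundle map $(w_j)\mapsto\sum f_j(u)w_j$, which is surjective over $U^\circ$. By (K3), the pull-back $K_0^C(U'-0)\to K_0^C(Z')$ is an isomorphism. Both $s_H$ and $s_\emptyset$ restrict to sections of $Z'\to U'-0$, so both induce its inverse.
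\end{proof}

\section{A projective module of infinite rank}\label{module-section}

Let us denote $\OO=k[Z]$ and $z=z_H$, and let $(\OO_z,\m_z)$ be the local ring at $z$. The next proposition shows that Proposition \ref{rigidity} has no analogue in infinite rank. It is an explicit case of the lifting of projective modules modulo a trace ideal studied by P\v{r}\'{\i}hoda (\cite{Pr}). The proof is a form of Eilenberg's swindle.

\begin{prop}\label{big} There is an equivariant $\OO$-module $P$ such that:
\begin{enumerate}
\item $P$ is an equivariant direct summand of $\OO\otimes_kV_\infty$, where $V_\infty$ is a countable direct sum of representations of $G$.
\item There is an $H$-equivariant isomorphism
\[ P\otimes_\OO\OO_z\simeq(\OO_z\otimes_kW)\oplus\bigoplus_{i\geq1}\OO_z,\]
where each summand $\OO_z$ is generated by an $H$-invariant element.
\end{enumerate}
\end{prop}

\begin{proof} Put $F=\OO\otimes_kV$. For $b\in\OO^H$, let $e_b$ be the endomorphism of $F$ which multiplies the summand $\OO\otimes_kgW$ by $g(b)$. It is $G$-equivariant, and $b\mapsto e_b$ is a homomorphism of $\OO^G$-algebras. Let
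\[ \tau=\prod_{g\in H}t_g\prod_{g\notin H}(1-t_g)\in\OO^H,\qquad e=e_\tau.\]
The $t_g$ are idempotent modulo $(f_1,\dots,f_m)$, so $\tau-\tau^2=\sum f_jb_j$ with $b_j\in\OO$. After averaging, we may assume that $b_j\in\OO^H$. Then $e-e^2=\sum f_je_{b_j}$. By Lemma \ref{functions}, there are a trivial module $Q=\OO^s$, with $s\geq1$, and equivariant maps $\alpha\colon F\to Q$ and $\beta\colon Q\to F$ such that
\begin{equation}\label{factor} e(1-e)=\beta\alpha.\end{equation}
Write $F[x]=\bigoplus_{i\geq0}Fx^i$, with $G$ fixing $x$, and define $Q[x]$ in the same way. Let $P$ be the cokernel of
\[ \delta\colon F[x]\longrightarrow F[x]\oplus Q[x],\qquad\delta(v)=\big((1-e+ex)v,\ \alpha v\big).\]

(1) Let $\partial$ be the operator which sends $vx^i$ to $vx^{i-1}$ for $i>0$ and to $0$ for $i=0$. It commutes with $e$, and $\partial x=1$. By \eqref{factor},
\[ (1-e+e\partial)(1-e+ex)=1+(x+\partial-2)\beta\alpha.\]
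Hence $(v,q)\mapsto(1-e+e\partial)v-(x+\partial-2)\beta q$ is an equivariant retraction of $\delta$. So $P$ is a direct summand of $F[x]\oplus Q[x]$, which has the required form.

(2) We localize at $z$ without changing the notation. Write $F=F_1\oplus F_0$, where $F_1=\OO_z\otimes_kW$ and $F_0$ is the sum of the summands of the other cosets. Both are stable under $H$ and $e$. The function $g(\tau)$ takes the value $1$ at $z$ if $g\in H$, and the value $0$ otherwise. Thus $e$ acts on $F_1$ as the unit $\tau$, and $1-e$ is invertible on $F_0$.

The polynomial $1-\tau+\tau x$ has an invertible leading coefficient, so
\[ F_1[x]=F_1\oplus(1-\tau+\tau x)F_1[x].\]
Consequently $F_1\oplus F_0[x]\oplus Q[x]$ is a complement of $\delta(F_1[x])$ in $F[x]\oplus Q[x]$. Therefore $P\otimes_\OO\OO_z$ is the direct sum of $F_1$ and the cokernel of
\[ \delta_0\colon F_0[x]\longrightarrow F_0[x]\oplus Q[x],\qquad\delta_0(v)=\big(v+(x-1)ev,\ \alpha v\big).\]
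Let $\gamma\colon Q\to F_0$ be the composite of $\beta$, the projection onto $F_0$ and the inverse of $1-e$ on $F_0$. By \eqref{factor}, $e=\gamma\alpha$ on $F_0$. The automorphism
\[ (v,q)\mapsto\big(v-(x-1)\gamma q,\ q\big)\]
of $F_0[x]\oplus Q[x]$ transforms $\delta_0$ into the map $v\mapsto(v,\alpha v)$, whose cokernel is $Q[x]$. All the maps used are $H$-equivariant, and (2) follows.
\end{proof}

We now localize the symmetric algebra of $P$. As in Nagata's examples (\cite{Na}), almost all the variables go into the residue field.

\begin{thm}[Realization of cotangent representations]\label{realization} There is a local action $(A,\p)$ of $G$, of type $H$, with the following properties.
\begin{enumerate}
\item Every local ring of $A$ is essentially of finite type over a field, and $A$ is countable if $k$ is countable.
\item $[\p/\p^2]=[W]+2r\,[kG_{\vert H}]$ in $\Rep(H)$, for some integer $r$.
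\item For every finitely generated projective equivariant $A$-module $M$, there is $\rho\in\Rep(G)$ such that
\[ [M(\p)]_{\vert C}\equiv\rho_{\vert C}\pmod{I_C^c}\]
for every cyclic subgroup $C\subseteq H$.
\end{enumerate}
\end{thm}

\begin{proof} Let $B=\Sym_\OO P$. By Proposition \ref{big},
\[ B\otimes_\OO\OO_z=\OO_z[y_1,\dots,y_n,x_1,x_2,\dots],\]
where the $y_i$ form a basis of $W$ and the $x_i$ are fixed by $H$. Since $P$ is projective, $B$ is flat over $\OO$. So it embeds in this polynomial ring and it is a domain. Let $\PP\subset B$ be the contraction of the prime ideal $(\m_z,y_1,\dots,y_n)$. It is stable under $H$ and lies over $z$. Hence its stabilizer is $H$, and its conjugates are pairwise incomparable.

Let $A$ be the localization of $B$ at the complement of $\bigcup_gg\PP$, and let $\p=\PP A$. The maximal ideals of $A$ are the conjugates of $\p$. Put $K=k(x_1,x_2,\dots)$. Then $A_\p$ is the local ring of the smooth $K$-algebra $K\otimes_k\OO[y_1,\dots,y_n]$ at a rational point. A ring with finitely many maximal ideals and noetherian localizations at them is noetherian. Thus $A$ is a regular domain and (1) holds. The group $G$ acts faithfully on $A$, as it does on $Z$. It is transitive on the maximal ideals, so $A^G$ is local. Moreover, $H$ acts trivially on $A/\p=K$, and
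\[ \p/\p^2=K\otimes_k(W\oplus\m_z/\m_z^2).\]
Now (2) follows from Lemma \ref{smooth}, since $c+m$ is even.

Let us prove (3). Choose a finite $G$-stable set $Y$ of generators of $M$. Then $M$ is the image of an equivariant idempotent endomorphism $\pi$ of $A\otimes_kk^Y$. Taking the norm of a common denominator, we find $b\in B^G$, with $b\notin\PP$, such that the matrix of $\pi$ has its entries in $B_b$.

Let $B_\infty=\OO\otimes_k\Sym V_\infty$. By Proposition \ref{big}, there are equivariant homomorphisms of $\OO$-algebras
\[ B\overset\iota\longrightarrow B_\infty\overset\sigma\longrightarrow B,\qquad\sigma\iota=1.\]
Let $V'\subset V_\infty$ be a finite dimensional subrepresentation and $B'=\OO\otimes_k\Sym V'$. If $V'$ is large enough, then $\iota(b)\in B'$ and the entries of $\iota(\pi)$ lie in $B'_{\iota(b)}$. The image of $\iota(\pi)$ is then an equivariant vector bundle $M'$ on the open subset $\iota(b)\neq0$ of
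\[ X=\Spec B'=Z\times(V')^*.\]
The homomorphism $B'\overset\sigma\to B\to K$ defines a point $\xi$ of this open subset. Since $H$ acts trivially on $K$, the point $\xi$ lies in $\{z\}\times((V')^*)^H$. Since $\sigma\iota=1$, we have $[M'(\xi)]=[M(\p)]$.

By (K2), the class of $M'$ is the restriction of some $\mu\in K_0^G(X)$. The subscheme $\{z\}\times((V')^*)^H$ of $X^H$ is connected, so $\mu$ has the same fibre class at $\xi$ and at $(z,0)$. Let $\mu_0\in K_0^G(Z)$ be the restriction of $\mu$ to $Z\times0$. We have shown that $[M(\p)]=[\mu_0(z_H)]$. The point $z_\emptyset$ is rational and fixed by $G$, so the fibre $\rho$ of $\mu_0$ at $z_\emptyset$ belongs to $\Rep(G)$. Proposition \ref{rigidity} gives the congruences.
\end{proof}

\section{Rings of invariants}\label{main-section}

\subsection{Dualizing complexes}

\begin{thm}\label{abelian} Let $A$ be a local action of an abelian group $G$. Then $R=A^G$ has a dualizing complex.
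\end{thm}

\begin{proof} Decompose $A=\bigoplus_\psi A_\psi$ according to the characters of $G$. By the normal basis theorem, each $A_\psi$ has rank one over $R$. By Lemma \ref{basic}, $\widehat R$ is a domain and the $\widehat{A_\psi}$ are maximal Cohen--Macaulay $\widehat R$-modules. They are thus torsion free of rank one, hence indecomposable.

The ring $\widehat A=A\otimes_R\widehat R$ is a product of regular local rings, so $\Hom_{\widehat R}(\widehat A,\omega_{\widehat R})\simeq\widehat A$. Since $\widehat R$ is a direct summand of $\widehat A$, it follows that $\omega_{\widehat R}$ is a direct summand of $\bigoplus_\psi\widehat{A_\psi}$. By the Krull--Schmidt theorem, $\omega_{\widehat R}\simeq\widehat{A_\psi}$ for some $\psi$. Then $A_\psi$ is a canonical module of $R$.
\end{proof}

The rings in the next two theorems come from Theorem \ref{realization}. Together with Lemma \ref{basic}, this gives the additional properties listed in the introduction. Since the determinant of a permutation representation has trivial square, these rings satisfy
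\[ \det(\p/\p^2)=\det W.\]

\begin{thm}\label{no-dualizing} Every non-abelian group $G$ has a local action $A$ such that $A^G$ has no dualizing complex.
\end{thm}

\begin{proof} Let $H$ be a subgroup of prime order of the commutator subgroup of $G$, and let $\chi$ be a faithful character of $H$. Apply Theorem \ref{realization} with $W=\chi$ and $c=2$.

Suppose that $A^G$ has a dualizing complex. By Proposition \ref{criterion}, there is an invertible equivariant module $L$ with $[L(\p)]=\chi$. Hence
\[ \chi\equiv\rho_{\vert H}\pmod{I_H^2}\]
for some $\rho\in\Rep(G)$. Taking determinants (see \ref{fibres}), we obtain $\chi=(\det\rho)_{\vert H}$. But $\det\rho$ is a homomorphism $G\to k^*$, so it is trivial on $H$. This is a contradiction.
\end{proof}

\subsection{Quotients of regular rings}

\begin{lem}\label{fusion} If $G$ is not abelian, it has an abelian subgroup of prime power order containing two distinct elements which are conjugate in $G$.
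\end{lem}

\begin{proof} Suppose that some Sylow subgroup $S$ is not abelian, and let $H$ be a maximal abelian normal subgroup of $S$. Then $H$ is its own centralizer in $S$. Conjugation by an element of $S-H$ therefore moves some element of $H$.

Suppose now that all Sylow subgroups are abelian and that the statement fails. Then every Sylow subgroup is central in its normalizer. By Burnside's transfer theorem, each of them has a normal complement. The quotients by these complements embed $G$ in a product of its Sylow subgroups, so $G$ is abelian, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{no-embedding} Every non-abelian group $G$ has a local action $A$ such that $A^G$ is Gorenstein and is not a quotient of a regular ring.
\end{thm}

\begin{proof} Let $H$ be a subgroup as in Lemma \ref{fusion}, and let $h\neq h'$ be elements of $H$ which are conjugate in $G$. Their common order is a prime power $\ell^a>1$. Choose a character $\psi$ of $H$ with $\psi(h)\neq\psi(h')$, and let $W$ be the sum of $|H|$ copies of $\psi$.

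Identify the $|G|$-th roots of unity of $k$ with the complex ones, and let $\zeta$ be a primitive complex $\ell^a$-th root of unity. By summing eigenvalues, every virtual representation $\theta$ of $H$ has values $\theta(h),\theta(h')\in\ZZ[\zeta]$. These values are equal if $\theta$ is restricted from $G$. An element of $I_{\langle h\rangle}^c$ has its value at $h$ in the ideal $(1-\zeta)^c$, and the same holds for $h'$. Since $1-\zeta$ is not a unit of $\ZZ[\zeta]$, we can choose $c$ such that
\begin{equation}\label{choice} |H|\,\big(\psi(h)-\psi(h')\big)\notin(1-\zeta)^c\,\ZZ[\zeta].\end{equation}

Apply Theorem \ref{realization} to $H$, $W$ and $c$. The determinant of $W$ is trivial, so $A^G$ is Gorenstein by Proposition \ref{criterion}. Suppose that $A^G$ is a quotient of a regular ring. By Proposition \ref{embedding} and parts (2) and (3) of Theorem \ref{realization}, there is $\rho\in\Rep(G)$ such that
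\[ [W]_{\vert C}\equiv\rho_{\vert C}\pmod{I_C^c}\]
for every cyclic subgroup $C\subseteq H$. Taking $C=\langle h\rangle$ and $C=\langle h'\rangle$, we obtain
\[ |H|\,\psi(h)\equiv\rho(h)=\rho(h')\equiv|H|\,\psi(h')\pmod{(1-\zeta)^c},\]
which contradicts \eqref{choice}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} A. Asok, B. Doran and J. Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. (2017), no. 6, 1890--1925.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{FR} D. Ferrand and M. Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 295--311.

\bibitem{Ga} O. Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, Vol. II, de Gruyter, 2004, 711--734.

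\bibitem{Gr} S. Greco, \emph{Two theorems on excellent rings}, Nagoya Math. J. 60 (1976), 139--149.

\bibitem{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics 20, Springer, 1966.

\bibitem{HJ} R. C. Heitmann and D. A. Jorgensen, \emph{Are complete intersections complete intersections?}, J. Algebra 371 (2012), 276--299.

\bibitem{Hi} V. Hinich, \emph{Rings with approximation property admit a dualizing complex}, Math. Nachr. 163 (1993), 289--296.

\bibitem{HE} M. Hochster and J. A. Eagon, \emph{Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. 93 (1971), 1020--1058.

\bibitem{Ka} T. Kawasaki, \emph{On arithmetic Macaulayfication of Noetherian rings}, Trans. Amer. Math. Soc. 354 (2002), 123--149.

\bibitem{Na} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{Ni} J. Nishimura, \emph{A few examples of local rings, I}, Kyoto J. Math. 52 (2012), 51--87.

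\bibitem{Og} T. Ogoma, \emph{Cohen Macaulay factorial domain is not necessarily Gorenstein}, Mem. Fac. Sci. K\^ochi Univ. Ser. A Math. 3 (1982), 65--74.

\bibitem{Pr} P. P\v{r}\'{\i}hoda, \emph{Fair-sized projective modules}, Rend. Semin. Mat. Univ. Padova 123 (2010), 141--167.

\bibitem{Th} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton University Press, 1987, 539--563.

\bibitem{Wa} K. Watanabe, \emph{Certain invariant subrings are Gorenstein, I}, Osaka J. Math. 11 (1974), 1--8.

\bibitem{We} D. Weston, \emph{On descent in dimension two and non-split Gorenstein modules}, J. Algebra 118 (1988), 263--275.

\end{thebibliography}

\end{document}
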